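# Long-Range Order from Random-Bond Disorder in the 2D XY Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the square-lattice XY model whose two spin components have quenched random ferromagnetic couplings $J^x$ and $J^y$. Simulations of this Hamiltonian have been read as showing quasi-long-range order (QLRO). We prove that if $J^x$ and $J^y$ are independent with a common non-degenerate law, the low-temperature phase has true long-range order, with magnetization along a diagonal. This holds at every disorder strength. For disorder of small strength $\varepsilon$, it holds at all temperatures $T\le c/\log(1/\varepsilon)$. The closest earlier theorem, for a uniaxial random field, needs $T$ of order $\varepsilon^2$ up to logarithms.

## 1 Introduction

Two-dimensional van der Waals magnets [1] have renewed interest in the Kosterlitz–Thouless (KT) transition [2, 3] and in how defects affect it. Banerjee [4] simulated an XY model with random couplings $J^x$ and $J^y$, uniform on intervals $[a,2]$, and reported QLRO at low temperature on a $20\times20$ lattice.

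When $J^x=J^y$ on every bond, the KT phase is known to survive. Dario and Garban [5] proved this for supercritical dilution; see also [6]. Pei [7] bounded the averaged correlations from below by those of a clean model for arbitrary independent nonnegative couplings. These results use rotation invariance, which is lost when $J^x\ne J^y$.

Unequal couplings create competing easy axes. Mean-field and renormalization-group studies of such magnets predict an oblique ordered phase [8, 9]. The closest rigorous work we know concerns a different perturbation, a weak random field along one axis [10, 11]. For a field of strength $\varepsilon$, Crawford and Ruszel [11] prove order in two dimensions at inverse temperatures above $\varepsilon^{-2}|\log\varepsilon|^{-1+\alpha}$, for any $\alpha>0$.

We prove two results for the Hamiltonian of [4].

- The $x$ component orders at low temperature if and only if $J^x>J^y$ with positive probability, and likewise for $y$ (Theorem 1).
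- For weak independent disorder, an inverse temperature of order $\log(1/\varepsilon)$ suffices to order both components (Theorem 2).

The length scale $\varepsilon^{-1}|\log\varepsilon|^{-1/2}$ and the effective potential $|\nabla g|^2$ used below come from [10, 11]. The decomposition into two Ising models comes from [12], and its cluster form from [13]. The logarithmic bound rests on a new step: monotonicity lets us restrict to small amplitudes, where a transport inequality controls the thermal fluctuations.

Section 2 defines the model. Section 3 gives the method, the results and their proofs. Section 4 concludes.

## 2 Model Hamiltonian

Each site of $\mathbb Z^2$ carries a unit vector $S_i=(X_i,Y_i)$, and

$$H=-\sum_{e=ij}\big(J^x_eX_iX_j+J^y_eY_iY_j\big).\tag{1}$$

The sum runs over nearest-neighbour bonds. Direction-dependent couplings, as allowed in [4], enter a Hamiltonian only through their symmetric part. The pairs $(J^x_e,J^y_e)$ are i.i.d. with values in $(0,J_*]^2$, and $\mathbb E$ denotes the disorder average.

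Let $\langle\cdot\rangle_N$ be the Gibbs measure on $\Lambda_N=[-N,N]^2\cap\mathbb Z^2$ at inverse temperature $\beta=1/T$. The boundary condition is free, periodic or *diagonal*, meaning that all outside spins equal $(1,1)/\sqrt2$.

We say that **$X$ is ordered** if

$$\liminf_{N\to\infty}\ \min_{u,v\in\Lambda_N}\mathbb E\langle X_uX_v\rangle_N>0$$

for free and periodic boundary conditions, and $\liminf_N\min_u\mathbb E\langle X_u\rangle_N>0$ for the diagonal one. The definition for $Y$ is the same. Order implies that the mean square of the magnetization per site $M$, the observable of [4], stays bounded away from zero as $N\to\infty$.

## 3 Methodology and Results

We first reduce ordering to an estimate in a single rectangle. We then verify that estimate in two regimes.

### 3.1 Comparison with the worst boundary condition

Write $X_i=\sigma_ia_i$ and $Y_i=\sigma_i'b_i$, where $a_i=|X_i|$ and $b_i=\sqrt{1-a_i^2}$. Given $a$, the signs $\sigma$ and $\sigma'$ are independent Ising ferromagnets with couplings $\beta J^x_ea_ia_j$ and $\beta J^y_eb_ib_j$. With respect to a product measure, the density of $a$ is proportional to the product $Z_x(a)Z_y(b)$ of their partition functions.

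Open each bond independently with probability $1-e^{-2\beta J^x_e(X_iX_j)_+}$, and call the resulting configuration $\omega$. Given $a$, this is the random-cluster representation of $\sigma$ [14]. Given $(a,\omega)$, the clusters carry independent fair signs, except that a cluster touching a diagonal boundary has sign $+$. Thus, for free or periodic boundary conditions,

$$\langle X_uX_v\rangle_N=\langle a_ua_v\mathbf 1\{u\leftrightarrow v\}\rangle_N .$$

For the diagonal condition, $\langle X_u\rangle_N=\langle a_u\mathbf 1\{u\leftrightarrow\text{boundary}\}\rangle_N$. We use two facts.

**(F1)** The density of $a$ is log-supermodular. Indeed, Griffiths' inequalities give $\partial_{a_i}\partial_{a_j}\log Z_x\ge0$ and $\partial_{b_i}\partial_{b_j}\log Z_y\ge0$ for $i\ne j$, and $b_i$ decreases with $a_i$. So the law of $a$ and its conditional laws satisfy the FKG inequality. The conditional law of some coordinates is stochastically increasing in the others [15].

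**(F2)** Given $a$, the law of $\omega$ satisfies FKG and is stochastically increasing in $a$ [14].

Together these show that $(a,\omega)$ is positively associated.

For a finite set $R$, let $\nu_R$ be the Gibbs measure on $R$ with all outside spins equal to $(0,1)$.

**Lemma 1.** *Let $R_1,\dots,R_n\subset\Lambda_{N-1}$ be pairwise disjoint and non-adjacent. Let $F_k$ be a decreasing event of $\omega$ on the bonds inside $R_k$. Let $\mathcal D_k$ be a decreasing event of $a|_{R_k}$ with positive probability. Then*

$$\big\langle\mathbf 1_{F_1\cap\dots\cap F_n}\big\rangle_N\le\prod_k\nu_{R_k}(F_k\mid\mathcal D_k).$$

*Proof.* By (F2), the probability of $\bigcap F_k$ given $a$ is decreasing in $a$. By (F1), its mean increases if we condition on $a=0$ outside $\bigcup R_k$.

Next condition on $\sigma'=+1$ outside $\bigcup R_k$. Given $a$, the probability of this event is a positive combination of correlations of $\sigma'$. By Griffiths' inequality it is increasing in $b$, hence decreasing in $a$. By FKG the mean increases again.

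The measure is now $\prod_k\nu_{R_k}$. Conditioning on the events $\mathcal D_k$ increases the mean once more. ∎

### 3.2 A finite-size criterion

Let $R=\{1,\dots,5L-1\}\times\{1,\dots,L-1\}$. Its two *ends* are the parts with first coordinate at most $L$ and at least $4L$. Let $M_1$ and $M_2$ be the sums of $X_i$ over the two ends.

**Lemma 2.** *There is an absolute constant $p_0>0$ with the following property. Suppose that, for some $L\ge3$ and some decreasing event $\mathcal D$ of $a|_R$ with positive probability,*

$$p:=\mathbb E\,\nu_R(M_1M_2\le0\mid\mathcal D)\le p_0 .\tag{2}$$

*Then $X$ is ordered.*

*Proof.* Call $R$ *crossed* if an open path in $R$ joins its ends. If it is not crossed, flipping the clusters that meet the first end reverses $M_1$ and preserves $M_2$. Hence $\mathbb E\,\nu_R(R\text{ not crossed}\mid\mathcal D)\le2p$.

For $z\in\mathbb Z^2$, put $Q_z=2Lz+[0,L]^2$. To each pair of neighbours $z,z'$, attach the congruent copy of $R$ whose middle part spans the convex hull of $Q_z\cup Q_{z'}$. Call $z$ *good* if its four rectangles are crossed. Horizontal and vertical crossings meet inside $Q_z$, so a path of good sites gives an open path between the corresponding squares.

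Consider the square of coarse sites whose rectangles lie in $\Lambda_{N-1}$. Any $n$ of these sites contain at least $n/16$ at mutual distance at least $4$. By Lemma 1 and independence of the disorder, all $n$ are bad with averaged probability at most $(8p)^{n/16}$.

Suppose $z$ and $z'$ are not joined by good sites. Then some $*$-connected set of $n\ge1$ bad sites separates them or contains one of them, and it lies within distance $n$ of $z$ or $z'$. There are at most $C^n$ such sets. For small $p_0$, summing over $n$ gives

$$\mathbb E\langle\mathbf 1\{Q_z\leftrightarrow Q_{z'}\}\rangle_N\ge\tfrac12 .$$

Given $u\in\Lambda_N$, choose a box of side at most $CL$ in $\Lambda_N$ that contains $u$ and one of the squares $Q_z$. Conditionally on the other spins, $X_i\ge\frac12$ throughout this box with probability at least $c(\beta,L,J_*)>0$. So the increasing event that $a_u\ge\frac12$ and all bonds of the box are open has probability at least

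$$\kappa_u=c(\beta,L,J_*)\prod_{e\text{ in the box}}\big(1-e^{-\beta J^x_e/2}\big).$$

Choose $\kappa_0>0$, independent of $u$ and $N$, with $\mathbb P(\kappa_u<\kappa_0)\le\frac18$. Do the same for $v$. Positive association gives $\mathbb E\langle X_uX_v\rangle_N\ge\kappa_0^2/16$. For the diagonal condition, take $v$ next to the boundary and also open its bond to the boundary. ∎

### 3.3 Disorder of arbitrary strength

**Theorem 1.**

*(a) If $\mathbb P(J^x_e>J^y_e)>0$, then $X$ is ordered for all sufficiently large $\beta$.*

*(b) If $J^x_e\le J^y_e$ almost surely, then at every $\beta$ the free-boundary correlations satisfy $\langle X_uX_v\rangle_N\le C|u-v|^{-c}$ for $u\ne v$, uniformly in $N$.*

*The same statements hold with the two components exchanged.*

*Proof.* (a) Choose $\gamma>0$ with $\mathbb P(J^x_e-J^y_e\ge\gamma)>0$, and then $k$ with $2k(k-1)\gamma>4kJ_*$. For large $L$, with probability at least $1-p_0/2$, the rectangle $R$ contains a $k\times k$ patch whose inner bonds all satisfy $J^x_e-J^y_e\ge\gamma$. Fix such an $L$ and such a realization.

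Among configurations with $X\equiv0$, the energy is smallest at $Y\equiv1$. Turning the spins of the patch to $(1,0)$ changes this energy by at most $-2k(k-1)\gamma+4kJ_*<0$. So no minimizer has $X\equiv0$.

If $(X,Y)$ is a minimizer, so is $(|X|,|Y|)$. Suppose that $X_i=0$ at some $i\in R$ while $X_j\ne0$ at a neighbour. In $(|X|,|Y|)$, turning spin $i$ through a small angle $s$ gains energy of order $s$ at a cost $O(s^2)$, which is impossible. Hence $X$ has no zero in $R$. Its sign is constant, since otherwise taking absolute values would strictly lower the energy.

Thus the open set $\{M_1M_2>0\}$ contains all minimizers, and its probability under $\nu_R$ tends to $1$ as $\beta\to\infty$. By dominated convergence, (2) holds for all large $\beta$, with no constraint $\mathcal D$.

(b) Griffiths' inequalities given $a$, followed by (F1), show that $X_uX_v$ and $X_iX_j$ are positively correlated. So raising each $J^x_e$ to $J^y_e$ increases $\langle X_uX_v\rangle_N$. The resulting model is isotropic. By Ginibre's inequality [16], its correlations are at most those of the clean model with coupling $J_*$. These decay at least as a power [17]. ∎

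Suppose $J^x$ and $J^y$ are independent with a common non-degenerate law, for example any of the five uniform laws in [4]. Then both components order at low temperature. By symmetry, the four boundary conditions $(\pm1,\pm1)/\sqrt2$ give

$$\mathbb E\langle S_0\rangle_N=(\pm m_N,\pm m_N),\qquad\liminf_Nm_N>0 .$$

### 3.4 Weak disorder

**Theorem 2.** *Let $J^x_e=1+\varepsilon\xi_e$ and $J^y_e=1+\varepsilon\xi_e'$, where all $\xi_e,\xi_e'$ are i.i.d. with a fixed non-degenerate law on $[-1,1]$. There are $\varepsilon_0>0$ and $C_0<\infty$, depending only on this law, such that both $X$ and $Y$ are ordered whenever*

$$0<\varepsilon\le\varepsilon_0\qquad\text{and}\qquad\beta\ge C_0\log(1/\varepsilon).$$

The law uniform on $[a,2]$ has this form after division by its mean, with $\varepsilon=(2-a)/(2+a)$.

*Proof.* By symmetry it suffices to treat $X$. If the claim fails, there is a sequence with $\varepsilon\to0$ and $\beta/\log(1/\varepsilon)\to\infty$ along which $X$ is not ordered. All limits below are along this sequence or a subsequence.

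Choose $L$ so that $\varepsilon^2L^2\log L\to A$, where the constant $A$ is fixed in Step 1. Put

$$\tau=\frac{\log L}{\beta}\to0,\qquad r=\tau^{1/3},\qquad\delta=\tau^{1/10}.$$

Functions on $R$ are extended by zero, and bond sums run over the bonds meeting $R$. For $e=ij$, write $\nabla_eh=h_j-h_i$, $\hat h_e=h_i+h_j$ and $\bar h_e=\hat h_e/2$. Define

$$\|h\|_p^p=L^{-2}\sum_i|h_i|^p,\qquad\|\nabla h\|_p^p=L^{-2}\sum_e|L\nabla_eh|^p .$$

We identify lattice functions with their piecewise affine interpolations on $\Omega=(0,5)\times(0,1)$. The Sobolev, Morrey and Rellich embeddings then apply uniformly in $L$. We use Lemma 2 with

$$\mathcal D=\{\|X\|_4\le r\}.$$

Since $X$ is not ordered, $p>p_0$ along the sequence.

Put $K_e=(J^x_e+J^y_e)/2$ and $D_e=(J^x_e-J^y_e)/2$. Then $|K_e-1|\le\varepsilon$, $|D_e|\le\varepsilon$, and $\mathbb ED_e^2$ is a fixed positive multiple of $\varepsilon^2$. Given $K$ and $|D|$, the signs of the nonzero $D_e$ are independent and fair. Let $\mathbb E_s$ average over these signs.

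Write $X=\sin\phi$ and $Y=\cos\phi$, with $\phi=0$ outside $R$. Then

$$\nu_R\propto e^{W}\mu,\qquad W(\phi)=\beta\sum_eD_e(1-\cos\hat\phi_e),$$

where $\mu$ is the isotropic XY measure with couplings $\beta K_e$ and zero boundary angles. The measure $\mu$ does not depend on the signs of $D$. We write $\mu(F;\mathcal E)$ for the integral of $F$ over an event $\mathcal E$.

**Step 1. The limiting variational problem.** Let $G$ be the inverse of the Dirichlet Laplacian $-\Delta$ on $R$. Its sine eigenbasis gives

$$G_{ii}\le C\log L,\qquad\sum_i(\nabla_eG_{\cdot\,i})^2\le C\log L,\qquad\operatorname{tr}G\ge cL^2\log L,\qquad\operatorname{tr}G^2\le CL^4 .$$

Put $V_i=\sum_{e\ni i}D_e$ and $g=2GV$. The $D_e$ are independent and centred, and the entries of $G$ are nonnegative. Hence

$$\mathbb E(L\nabla_eg)^4\le CA^2,\qquad\mathbb E\|g\|_2^2\le C\varepsilon^2L^2\to0,\qquad\mathbb E\|\nabla g\|_2^2=4\,\mathbb E\langle V,GV\rangle\ge cA,$$

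with $c$ and $C$ independent of $A$.

Let $\mathsf m$ be the measure with mass $(\nabla_eg)^2$ at the rescaled midpoint of each bond $e$. Along a subsequence, $\mathbb E\mathsf m$ converges weakly to a density $q$ with $0\le q\le CA$ and $\int q\ge cA$. For continuous $\chi$, the integral $\int\chi\,d\mathsf m$ is a quadratic form in $(D_e)$. Its matrix has Hilbert–Schmidt norm at most $C\|\chi\|_\infty(\operatorname{tr}G^2)^{1/2}$, so its variance is $O(\varepsilon^4L^4)\to0$. Thus $\mathsf m\to q$ weakly in probability.

Define, for lattice functions $h$ and for $f\in H^1_0(\Omega)$,

$$\mathcal Q(h)=\sum_iV_ih_i^2-\tfrac12\|\nabla h\|_2^2,\qquad\mathcal Q_\infty(f)=\tfrac12\int_\Omega\big(qf^2-|\nabla f|^2\big),\qquad\mathcal Q^*=\max_{\|f\|_4\le1}\mathcal Q_\infty(f).$$

The bounds on $q$ give $\int qf_0^2\ge c'A$ for the principal Dirichlet eigenfunction $f_0$ of $\Omega$. We fix $A$ so large that this forces $\mathcal Q^*>0$.

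By Rellich's theorem, maximizers exist and form a compact set in $L^4$. If $f$ is one, so is $|f|$, and both solve an equation $-\Delta f=(q-\lambda f^2)f$. By elliptic regularity and the strong maximum principle, $f$ is continuous and has no zero in $\Omega$. Consequently:

> **(S)** The integrals of a maximizer over the two end squares of $\Omega$ have the same sign, and are bounded away from zero uniformly over all maximizers.

Summation by parts gives

$$\sum_iV_ih_i^2=\sum_e\bar h_e\,\nabla_eg\,\nabla_eh,\qquad\mathcal Q(h)=\tfrac12\sum_e\bar h_e^2(\nabla_eg)^2-\tfrac12\sum_e\big(\nabla_eh-\bar h_e\nabla_eg\big)^2.\tag{3}$$

Consider any sequence of realizations for which

$$\|\nabla g\|_4\le C,\qquad\|g\|_2\to0,\qquad\mathsf m\to q.\tag{4}$$

By Morrey's embedding, $\|g\|_\infty\to0$. Also $\nabla g\to0$ weakly in $L^4$. This has two consequences.

*(i) If $\|h\|_4$ is bounded and $\mathcal Q(h)$ is bounded below, then a subsequence converges in $L^4$ to some $f\in H^1_0$, with $\limsup\mathcal Q(h)\le\mathcal Q_\infty(f)$.*

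Indeed, (3) and Hölder's inequality bound $\|\nabla h\|_2$, so Rellich's theorem applies. The first sum in $\mathcal Q(h)$ converges to $\int qf^2$, because $|\nabla g|^2\to q$ weakly in $L^2$. In the second sum, $\nabla h-\bar h\nabla g\to\nabla f$ weakly in $L^2$, and the norm is lower semicontinuous.

*(ii) If $f\in C_c^\infty(\Omega)$ and $h=(1+g)f$, then $h\to f$ uniformly, $\|\nabla h\|_2$ is bounded, and $\mathcal Q(h)\to\mathcal Q_\infty(f)$.*

Indeed, $\nabla h-\bar h\nabla g=(1+\bar g)\nabla f+(\bar f-\bar h)\nabla g$ converges strongly to $\nabla f$ in $L^2$.

**Step 2. Large gradients are negligible.** Put $\rho_e=1-\cos\nabla_e\phi$. Let $\mathcal S$ be the event that $|\nabla_e\phi|\le\delta$ modulo $2\pi$ on every bond.

Consider any isotropic ferromagnet with zero boundary angles and all couplings $k_e\ge\beta/2$. By Ginibre's inequality, $\langle\cos\nabla_e\phi\rangle$ is at least its value for a single bond. Integrating this bound over the coupling of $e$, from $k_e/2$ to $k_e$, gives

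$$\langle e^{\beta\rho_e/4}\rangle\le\langle e^{k_e\rho_e/2}\rangle\le e^{k_e/2}\,\frac{I_0(k_e/2)}{I_0(k_e)}\le C,\tag{5}$$

where $I_0$ is the modified Bessel function. In every such ferromagnet, therefore,

$$\langle\mathbf 1_{\mathcal S^c}\rangle\le CL^2e^{-c\beta\delta^2},\qquad\langle\cosh(2\beta D_e\rho_e)\rangle\le1+C\varepsilon^2.\tag{6}$$

The second bound uses $\cosh(\eta y)-1\le\eta^2\cosh y$ for $|\eta|\le1$. In particular, $\mu(\mathcal S)\to1$.

Now $1-\cos\hat\phi_e=\rho_e+2X_iX_j$, and $\cosh(s+t)\le e^{t^2}\cosh2s$. On $\mathcal D$ we have $\sum_iX_i^4\le L^2r^4$. Hence

$$\mathbb E_s\,\mu(e^W;\mathcal D\setminus\mathcal S)\le e^{8\beta^2\varepsilon^2L^2r^4}\,\mu\Big(\prod_e\cosh(2\beta D_e\rho_e);\mathcal S^c\Big).$$

Tilting $\mu$ by any subproduct of these factors gives a positive mixture of ferromagnets, with couplings $\beta K_e$ or $\beta(K_e\pm2D_e)$. We may therefore apply (6) one factor at a time. This gives

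$$\mathbb E_s\,\mu(e^W;\mathcal D\setminus\mathcal S)\le CL^2\exp\big(C\beta\tau^{1/3}+C\varepsilon^2L^2-c\beta\tau^{1/5}\big)\to0,\tag{7}$$

since $\log L=\beta\tau$.

On $\mathcal S$, no plaquette carries a vortex, so $\phi$ lifts uniquely to a real function vanishing outside $R$. Let $U$ be the even function with $U(0)=0$ and $U''(s)=\cos\min(|s|,\delta)$. On $\mathbb R^R$ define

$$\tilde\mu\propto e^{-\tilde H},\qquad\tilde H=\beta\sum_eK_eU(\nabla_e\phi).$$

For real functions, let $\mathcal S$ mean $\max_e|\nabla_e\phi|\le\delta$. Then $\mu(\cdot\mid\mathcal S)=\tilde\mu(\cdot\mid\mathcal S)$.

The Hessian of $\tilde H$ lies between $\beta(1-\kappa)(-\Delta)$ and $\beta(1+\kappa)(-\Delta)$, where $\kappa\to0$. We use two standard inequalities for such measures.

- **Brascamp–Lieb** [18]. Under $\tilde\mu$, a linear functional $\langle F,\zeta\rangle$ is centred and sub-Gaussian with variance parameter $\langle F,GF\rangle/(\beta(1-\kappa))$. Thus
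$$\tilde\mu(\zeta_i^4)\le C\tau^2,\qquad\tilde\mu\big(\max_e|\nabla_e\zeta|>\delta/2\big)\to0.\tag{8}$$
- **Talagrand's transport inequality** [19]. For every probability measure $\nu'$, there is a coupling of $\phi\sim\nu'$ and $\zeta\sim\tilde\mu$ such that the relative entropy satisfies
$$\operatorname{Ent}(\nu'\mid\tilde\mu)\ge\tfrac12\beta(1-\kappa)\,E\|\nabla(\phi-\zeta)\|_2^2.\tag{9}$$

**Step 3. Separating the thermal noise.** For real functions $\zeta$ and $\psi$,

$$W(\zeta+\psi)-W(\zeta)=\beta\sum_eD_e\big[\cos\hat\zeta_e\,(1-\cos\hat\psi_e)+\sin\hat\zeta_e\,\sin\hat\psi_e\big].$$

If $|\Phi''|\le1$, then $\Phi(\hat\psi_e)$ differs from $\frac12[\Phi(2\psi_i)+\Phi(2\psi_j)]$ by at most $\frac12(\nabla_e\psi)^2$. Apply this to $\Phi=1-\cos$ and $\Phi=\sin$. Up to an error $\beta\varepsilon\|\nabla\psi\|_2^2$, the right side above equals

$$\beta\sum_i\big[(V_i+V_i')\sin^2\psi_i+\tfrac12V_i''\sin2\psi_i\big],$$

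where $V_i'=\sum_{e\ni i}D_e(\cos\hat\zeta_e-1)$ and $V_i''=\sum_{e\ni i}D_e\sin\hat\zeta_e$.

Put $\mathcal N(\zeta)=\langle V',GV'\rangle^{1/2}+\langle V'',GV''\rangle^{1/2}$. The functions $\sin^2s$ and $\frac12\sin2s$ are $1$-Lipschitz and vanish at $0$. By Cauchy–Schwarz,

$$\Big|W(\zeta+\psi)-W(\zeta)-\beta\sum_iV_i\sin^2\psi_i\Big|\le\beta\big(\mathcal N(\zeta)\|\nabla\psi\|_2+\varepsilon\|\nabla\psi\|_2^2\big).\tag{10}$$

Since $\tilde\mu$ does not depend on the signs of $D$, (8) gives

$$\mathbb E_s\tilde\mu(\mathcal N^2)\le C\varepsilon^2L^2(\log L)\,\tau=o(r^2),\qquad\mathbb E_s\tilde\mu(W^2)\le C\beta^2\varepsilon^2L^2\tau^2=o(\beta^2r^4).\tag{11}$$

We now fix the disorder. Because $p>p_0$, the inequality

$$\nu_R(M_1M_2\le0\mid\mathcal D)\ge p_0/2\tag{12}$$

holds with probability at least $p_0/2$. By Step 1, (7), (11) and Markov's inequality, we can choose a realization for each late term of the sequence so that (4) and (12) hold and

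$$\mu(e^W;\mathcal D\setminus\mathcal S)\to0,\qquad\tilde\mu(\mathcal N^2)=o(r^2),\qquad\tilde\mu(|W|)=o(\beta r^2).\tag{13}$$

The rest of the proof contradicts (12) for these realizations.

**Step 4. A lower bound on the partition function.** Let $Z=\tilde\mu(e^W;\mathcal D\cap\mathcal S)$. Fix $f\in C_c^\infty(\Omega)$ with $\|f\|_4<1$, and put

$$h=(1+g)f,\qquad\psi=\arcsin(rh).$$

By (ii), $\|\psi\|_\infty=O(r)=o(\delta)$ and $\|\nabla\psi\|_2^2=r^2(\|\nabla h\|_2^2+o(1))$.

The event

$$\mathcal T=\{\|\zeta\|_4\le\tau^{2/5},\ \max_e|\nabla_e\zeta|\le\delta/2\}$$

is invariant under $\zeta\mapsto-\zeta$, and $\tilde\mu(\mathcal T)\to1$ by (8). Eventually, $\zeta+\psi\in\mathcal D\cap\mathcal S$ for every $\zeta\in\mathcal T$. A shift of variables and Jensen's inequality give

$$\log Z\ge\log\tilde\mu(\mathcal T)+\tilde\mu\big(W(\zeta+\psi)-\tilde H(\zeta+\psi)+\tilde H(\zeta)\ \big|\ \mathcal T\big).$$

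In the Taylor expansion of $\tilde H(\zeta+\psi)$, the term linear in $\psi$ has mean zero by symmetry. The remainder is at most $\frac12\beta(1+\kappa)\|\nabla\psi\|_2^2$.

Using (10), (13) and $\beta r^2\to\infty$, we obtain $\log Z\ge\beta r^2(\mathcal Q(h)-o(1))$. By (ii) and density of the test functions $f$,

$$\liminf\frac{\log Z}{\beta r^2}\ge\mathcal Q^*>0.\tag{14}$$

Eventually, therefore, $\mu(e^W;\mathcal D\cap\mathcal S)=Z\mu(\mathcal S)/\tilde\mu(\mathcal S)\ge\frac12$. With (13), this shows that

$$\nu_R(\mathcal S\mid\mathcal D)\to1.\tag{15}$$

**Step 5. Concentration near the maximizers.** Let $\nu'=Z^{-1}e^W\mathbf 1_{\mathcal D\cap\mathcal S}\,\tilde\mu$. This is the lift of $\nu_R(\cdot\mid\mathcal D\cap\mathcal S)$, and

$$\log Z=\nu'(W)-\operatorname{Ent}(\nu'\mid\tilde\mu).$$

Take the coupling in (9), with expectation $E$, and put

$$\psi=\phi-\zeta,\qquad h=\frac{\sin\psi}{r},\qquad\Psi=\frac{\|\nabla\psi\|_2}{r},\qquad t=\frac{\|\zeta\|_4}{r}.$$

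Then $\|\nabla h\|_2\le\Psi$ and $\|h-X/r\|_4\le t$, so $\|h\|_4\le1+t$. By (8), $Et^4\to0$.

Combining (9), (10), (13) and (14) gives

$$\mathcal Q^*-o(1)\le E\Big[\sum_iV_ih_i^2-\tfrac12\Psi^2\Big]+o(1)\,(1+E\Psi^2).\tag{16}$$

By (3), (4) and Hölder's inequality, $\sum_iV_ih_i^2\le C(1+t)\Psi$. Hence (16) forces $E\Psi^2\le C$. It then gives

$$\liminf E\,\mathcal Q(h)\ge\mathcal Q^*.$$

Choose $\eta\to0$ slowly enough that $P(t>\eta)\to0$. By (3), $\mathcal Q(h)\le C(1+t)^2$, so the event $\{t>\eta\}$ contributes at most $o(1)$ to $E\mathcal Q(h)$. On $\{t\le\eta\}$, statement (i) gives $\mathcal Q(h)\le\mathcal Q^*+o(1)$ uniformly. It follows that $\mathcal Q(h)\to\mathcal Q^*$ in probability.

By (i) again, the $L^4$ distance from $h$ to the set of maximizers tends to zero in probability. The same holds for $X/r$. Property (S) now gives $\nu'(M_1M_2>0)\to1$. Together with (15), this contradicts (12). ∎

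## 4 Discussion and conclusion

For i.i.d. bounded positive couplings, Theorem 1 and the isotropic results [5, 7] decide between QLRO and true order at low temperature for the Hamiltonian (1):

| Couplings | Low-temperature phase |
|---|---|
| $J^x=J^y$ almost surely | QLRO, no magnetization |
| $J^x\ge J^y$, sometimes strictly (or the reverse) | only the favoured component orders |
| both strict inequalities have positive probability | both components order |

Independent identically distributed couplings belong to the last row, although neither axis is favoured on average. For them, the low-temperature phase is not the QLRO phase reported in [4]. Theorem 2 shows that weak disorder already produces this order at $T=c/\log(1/\varepsilon)$, far above the scale $\varepsilon^2$ reached for random fields in [11].

The theorems have limits. Their constants are not explicit, and they do not describe the heat capacity or the nature of the transition. The logarithm enters because we exclude vortices and large spin waves from a whole rectangle of side about $1/\varepsilon$. We expect the ordering temperature to stay bounded away from zero as $\varepsilon\to0$, but we have not proved this.
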